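\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lm}{\lambda}
\DeclareMathOperator{\Sink}{Sink}
\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\swt}{swt}
\DeclareMathOperator{\asc}{asc}

\begin{document}
\title{A Short Proof of the Sink Theorem for Vertex-Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Crew and Spirkl expressed the $e$-coefficients of the chromatic symmetric function of a vertex-weighted graph, summed over partitions of a given length, as a signed count of acyclic orientations with sink maps. We prove their theorem by setting $N$ variables equal to $1$ and one variable equal to $q$, and then putting $N=-1$. The only fact about symmetric functions that we assume is that the elementary symmetric functions form a basis. Stanley's sink theorem is the case of unit weights.
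\end{abstract}

\section{Introduction}

A graph $G$ with positive integer vertex weights $w$ has the chromatic symmetric function
$$
X_{(G,w)}(x_1,x_2,\dots) = \sum_{\kappa \text{ proper}} \ \prod_{v \in V(G)} x_{\kappa(v)}^{w(v)},
$$
defined by Stanley \cite{stanley} for unit weights and by Crew and Spirkl \cite{cs} in general. For unit weights, Stanley's sink theorem (\cite{stanley}, Theorem 3.3) says that the coefficients of the $e_\lm$ with $m$ parts add up to the number of acyclic orientations with $m$ sinks. The main theorem of Crew and Spirkl (\cite{cs}, Theorem 8) extends this to all weights. There are also versions for chromatic quasisymmetric functions \cite{ell,wachs}, for signed graphs \cite{chr,lee}, and for successive layers of sinks \cite{cz,stanley}.

In this paper we give a short proof of the theorem of Crew and Spirkl. It rests on the observation that
$$
e_k(\underbrace{1,\dots,1}_{N},q,0,0,\dots) = \binom{N}{k} + q\binom{N}{k-1}
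$$
is a polynomial in $N$ whose value at $N=-1$ is $(-1)^k(1-q)$. Applied to $e_\lm$, this evaluation produces one factor $1-q$ for each part of $\lm$. Applied to $X_{(G,w)}$, it turns the first $N$ colors into an acyclic orientation, and the last color class into a set of sinks. Comparing the two gives the theorem.

Earlier proofs pass through a second basis. Stanley uses $P$-partitions to expand in fundamental quasisymmetric functions, and defines on that basis a linear map that sends $e_\lm$ to $t^{l(\lm)}$; he later asked for a simple conceptual proof (see \cite{hwang}, Section 1). Crew and Spirkl treat the power sums by Newton's identity, and then verify by a case analysis that their signed count satisfies deletion-contraction. Hwang, Jung, Lee, Oh, and Yu \cite{hwang} prove a deletion-contraction relation for a multivariate sink polynomial, again by cases, and obtain the unweighted theorem from an expansion parallel to the power-sum expansion. The proof below needs no second basis, no edge contraction, and no case analysis.

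Its ingredients are not new. Up to sign, our evaluation agrees on symmetric functions with Stanley's map at $t=1-q$, and in plethystic notation it is $f \mapsto f[q-1]$. Its value on $X_{(G,w)}$ could therefore also be extracted from the general plethysm formula in a later paper of Crew and Spirkl \cite{pleth}. The other closest predecessors are the works of Gessel \cite{gessel}, Lass \cite{lass}, and Bernardi and Nadeau \cite{bn} on unweighted graphs. They relate colorings to acyclic orientations by inverting a generating series of stable sets, following Cartier and Foata \cite{cf}; Lass treats the count by sinks in an algebra of set functions, and Bernardi and Nadeau obtain symmetric function reciprocity theorems from heaps. Of these methods we retain only the idea of removing a stable set. For unit weights, the resulting expansion \eqref{eq:sinks} is stated by Alexandersson and Saud Maia Leite (\cite{as}, Section 2), and colorings with one distinguished color were studied by Chang and Shrock \cite{shrock}. Our contribution is to show that the evaluation above reduces the whole weighted theorem to two direct counts, with no theory of plethysm, heaps, or set functions.

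Section 2 fixes notation. Section 3 contains the two counts, and Section 4 deduces the theorem. Section 5, which is not needed for the proof, applies the same argument to chromatic quasisymmetric functions.

\section{Background}

For an integer $N \geq 0$ let $[N]=\{1,\dots,N\}$. If $\lm$ is a partition of $d$, we write $\lm \vdash d$, and $l(\lm)$ is its number of parts. Put
$$
e_k = \sum_{i_1<\dots<i_k} x_{i_1}\cdots x_{i_k}, \qquad e_\lm = \prod_{i=1}^{l(\lm)} e_{\lm_i}.
$$
The $e_\lm$ with $\lm \vdash d$ form a basis for the homogeneous symmetric functions of degree $d$ (\cite{mac}, Chapter I.2). We write $f(1^N,q)$ for the result of substituting $x_1=\dots=x_N=1$, $x_{N+1}=q$, and $x_i=0$ for $i>N+1$ in $f$. We regard $\binom{N}{k}=N(N-1)\cdots(N-k+1)/k!$ as a polynomial in $N$, so that $\binom{-1}{k}=(-1)^k$.

Graphs are finite, and may have loops and multiple edges. A set $A \subseteq V(G)$, possibly empty, is \emph{stable} if no edge has all of its endpoints in $A$. Deleting the vertices of $A$ leaves the graph $G-A$, and we put $w(A)=\sum_{v\in A}w(v)$. Throughout, $n=|V(G)|$ and $d=w(V(G))$. A coloring of $V(G)$ by positive integers is \emph{proper} if every color class is stable. Thus $X_{(G,w)}$ is symmetric and homogeneous of degree $d$.

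For $N \geq 0$, the number of proper colorings with colors in $[N]$ is given by the \emph{chromatic polynomial} $\chi_G(N)=\sum_{j=0}^n b_j\binom{N}{j}$, where $b_j$ counts the proper colorings with image exactly $[j]$. In particular $\chi_G(0)=0$ when $n\geq 1$.

An orientation $\gamma$ of $G$ is \emph{acyclic} if it has no directed cycle, where a loop counts as a cycle. Let $a(G)$ be the number of acyclic orientations. A \emph{sink} of $\gamma$ is a vertex with no outgoing edge. The sinks form a stable set $\Sink(\gamma)$, whose size we denote by $\sink(\gamma)$. If $n \geq 1$, every acyclic orientation has a sink, namely the end of a longest directed path. The graph with no vertices has $\chi_G=a(G)=1$.

\section{Expanding over Stable Sets}

Colorings and acyclic orientations can both be counted by first choosing a stable set.

\begin{lemma}\label{lem:stable}
For every vertex-weighted graph $(G,w)$ and every integer $N\geq 0$,
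\begin{align}
X_{(G,w)}(1^N,q) &= \sum_{A} q^{w(A)}\chi_{G-A}(N), \label{eq:colors}\\
\sum_{\gamma}\prod_{v\in\Sink(\gamma)}\bigl(1-q^{w(v)}\bigr) &= \sum_{A}(-1)^{|A|}q^{w(A)}a(G-A), \label{eq:sinks}
\end{align}
where $A$ ranges over the stable sets of $G$, and $\gamma$ over its acyclic orientations.
\end{lemma}

\begin{proof}
For \eqref{eq:colors}, group the colorings by the set $A$ of vertices of color $N+1$.

For \eqref{eq:sinks}, expanding the product gives a term $(-1)^{|A|}q^{w(A)}$ for each pair $(\gamma,A)$ with $A\subseteq\Sink(\gamma)$. A given stable set $A$ occurs in exactly $a(G-A)$ pairs. Indeed, the edges meeting $A$ must point into $A$, and the other edges may form any acyclic orientation of $G-A$, since no directed cycle passes through a sink.
\end{proof}

The case $q=1$ yields a classical formula of Stanley. We include the argument, which is the inversion of \cite{cf,gessel,lass} written as an induction.

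\begin{cor}[\cite{acyc}, Corollary 1.3]\label{cor:minus}
Every graph $G$ with $n$ vertices satisfies $\chi_G(-1)=(-1)^na(G)$.
\end{cor}

\begin{proof}
This holds for $n=0$, so let $n\geq1$ and put $q=1$ in Lemma \ref{lem:stable}. Then \eqref{eq:colors} becomes the polynomial identity $\chi_G(N+1)=\sum_A\chi_{G-A}(N)$, and the left side of \eqref{eq:sinks} vanishes because every $\gamma$ has a sink. Hence
$$
\sum_A \chi_{G-A}(-1) = \chi_G(0) = 0 = \sum_A(-1)^{n-|A|}a(G-A).
$$
By induction on $n$, the terms with $A\neq\emptyset$ in the two sums agree. Therefore so do the terms with $A=\emptyset$.
\end{proof}

\section{Acyclic Orientations and the $e$-Basis}

We use the terminology of \cite{cs}. A \emph{sink map} $S$ of an acyclic orientation $\gamma$ chooses a nonempty set $S(v)\subseteq[w(v)]$ for each sink $v$. Its \emph{sink weight} is $\swt(S)=\sum_{v\in\Sink(\gamma)}|S(v)|$.

\begin{theorem}[\cite{cs}, Theorem 8]\label{thm:main}
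Suppose that $(G,w)$ has $n$ vertices and total weight $d$, and write $X_{(G,w)}=\sum_{\lm\vdash d}c_\lm e_\lm$. Then for every $m$,
\begin{equation}\label{eq:main}
\sum_{l(\lm)=m}c_\lm = (-1)^{d-n}\sum_{\substack{(\gamma,S)\\ \swt(S)=m}}(-1)^{m-\sink(\gamma)},
\end{equation}
where $\gamma$ is an acyclic orientation of $G$ and $S$ is a sink map of $\gamma$. Consequently,
\begin{equation}\label{eq:total}
\sum_{\lm}c_\lm = (-1)^{d-n}\sum_{(\gamma,S)}(-1)^{\swt(S)-\sink(\gamma)}.
\end{equation}
\end{theorem}

\begin{proof}
Evaluating the $e$-expansion at $(1^N,q)$ and using \eqref{eq:colors}, we get
$$
\sum_{\lm\vdash d}c_\lm\prod_{i=1}^{l(\lm)}\left(\binom{N}{\lm_i}+q\binom{N}{\lm_i-1}\right) = \sum_A q^{w(A)}\chi_{G-A}(N)
$$
for all integers $N\geq0$. Both sides are polynomials in $N$, so we may put $N=-1$. On the left, the $i$th factor becomes $(-1)^{\lm_i}(1-q)$. By Corollary \ref{cor:minus}, the right side becomes $(-1)^n$ times the right side of \eqref{eq:sinks}. Thus
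\begin{equation}\label{eq:gf}
\sum_{\lm\vdash d}c_\lm(1-q)^{l(\lm)} = (-1)^{d-n}\sum_\gamma\prod_{v\in\Sink(\gamma)}\bigl(1-q^{w(v)}\bigr).
\end{equation}
Now put $q=1-t$. By the binomial theorem,
$$
1-(1-t)^{w(v)} = \sum_{\emptyset\neq T\subseteq[w(v)]}(-1)^{|T|-1}t^{|T|},
$$
so the product in \eqref{eq:gf} is the sum of $(-1)^{\swt(S)-\sink(\gamma)}t^{\swt(S)}$ over the sink maps $S$ of $\gamma$. Taking the coefficient of $t^m$ gives \eqref{eq:main}, and taking $t=1$ gives \eqref{eq:total}.
\end{proof}

When all weights are $1$, equation \eqref{eq:gf} reads $\sum_\lm c_\lm t^{l(\lm)}=\sum_\gamma t^{\sink(\gamma)}$, which is Stanley's sink theorem. For a weighted example, take a single edge whose endpoints have weights $2$ and $1$. Then $X_{(G,w)}=\sum_{i\neq j}x_i^2x_j=e_{(2,1)}-3e_3$, each endpoint is the sink of one orientation, and \eqref{eq:gf} is the identity
$$
(1-q)^2-3(1-q) = -\bigl((1-q^2)+(1-q)\bigr).
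$$

\section{A Further Application}

The argument also works one orientation at a time, which is how Stanley \cite{stanley} organizes his proof. This lets us keep track of ascents. Fix an orientation $\rho$ of $G$. For a proper coloring $\kappa$, let $\asc(\kappa)$ count the edges $u\to v$ of $\rho$ with $\kappa(u)<\kappa(v)$. The weighted chromatic quasisymmetric function of (\cite{cs}, Section 5.1) is
$$
X_{(G,w,\rho)} = \sum_{\kappa\text{ proper}} z^{\asc(\kappa)}\prod_{v\in V(G)}x_{\kappa(v)}^{w(v)}.
$$
For an acyclic orientation $\gamma$, let $\asc(\gamma)$ count the edges on which $\gamma$ and $\rho$ agree. With unit weights, the next statement is due to Shareshian and Wachs (\cite{wachs}, Theorem 5.3) for natural unit interval graphs, and to Ellzey \cite{ell} for directed graphs.

\begin{theorem}
If $X_{(G,w,\rho)}$ is symmetric in the $x_i$, with expansion $\sum_{\lm\vdash d}c_\lm(z)e_\lm$, then
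$$
\sum_{\lm\vdash d}c_\lm(z)(1-q)^{l(\lm)} = (-1)^{d-n}\sum_\gamma z^{\asc(\gamma)}\prod_{v\in\Sink(\gamma)}\bigl(1-q^{w(v)}\bigr).
$$
\end{theorem}

\begin{proof}
Let $\Omega_\gamma(N)$ count the colorings with colors in $[N]$ that strictly increase along every edge of $\gamma$. It is a polynomial in $N$ for the same reason that $\chi_G$ is. In such a coloring, the vertices with the largest available color may be any set of sinks, so
$$
\Omega_\gamma(N+1)=\sum_{A\subseteq\Sink(\gamma)}\Omega_{\gamma-A}(N),
$$
where $\gamma-A$ is the restriction of $\gamma$ to $G-A$. For $n\geq1$, putting $N=-1$ gives
$$
\sum_{A\subseteq\Sink(\gamma)}\Omega_{\gamma-A}(-1)=0=\sum_{A\subseteq\Sink(\gamma)}(-1)^{n-|A|}.
$$
Since $\Omega_\gamma=1$ when $n=0$, induction gives $\Omega_\gamma(-1)=(-1)^n$, a case of Stanley's reciprocity for order polynomials.

Each proper coloring $\kappa$ strictly increases along exactly one acyclic orientation $\gamma$, and then $\asc(\kappa)=\asc(\gamma)$. Therefore
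$$
\sum_{\lm\vdash d}c_\lm(z)e_\lm(1^N,q) = \sum_\gamma z^{\asc(\gamma)}\sum_{A\subseteq\Sink(\gamma)}q^{w(A)}\Omega_{\gamma-A}(N).
$$
Both sides are polynomials in $N$. At $N=-1$, the factor $e_\lm(1^N,q)$ becomes $(-1)^d(1-q)^{l(\lm)}$, and the inner sum on the right becomes $(-1)^n\prod_{v\in\Sink(\gamma)}(1-q^{w(v)})$.
\end{proof}

\end{document}
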